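\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ent}{\mathsf H}
\newcommand{\dimH}{\dim_H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Attractors of uncountable families of analytic contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

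\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be an uncountable family of nonconstant real analytic contractions of $[0,1]$, and let $X_\Phi$ be its attractor. We prove that either $X_\Phi$ is finite or
\[
\dimH X_\Phi=1.
\]
This settles a problem of Hochman, who asked the question for compact families of positive dimension. No separation or compactness is assumed, and $\Phi$ need not lie in a finite-dimensional space of maps. The proof rests on a dichotomy for the growth, in the complex plane, of differences of maps in $\Phi$. Unbounded growth produces arbitrarily large exponentially separated subsystems, even in countable families. Bounded growth produces many independent choices at every scale. We also show that an infinite analytic self-conformal subset of the line of dimension less than one is mapped into itself by only countably many nonconstant real analytic functions.
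\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 28A80, 37C45.

\noindent\textbf{Keywords.} Iterated function systems, analytic contractions, Hausdorff dimension, exponential separation, self-embeddings, entropy.

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $I=[0,1]$. By an \emph{analytic contraction} we mean a nonconstant real analytic map $\varphi:I\to I$ with $|\varphi'|<1$ on $I$. Given a nonempty family $\Phi$ of analytic contractions, let $\Phi^+$ be the semigroup that it generates under composition, and define the \emph{attractor}
\[
X_\Phi=\overline{\{x\in I:f(x)=x\text{ for some }f\in\Phi^+\}}.
\]
This is the smallest nonempty closed subset of $I$ that every $\varphi\in\Phi$ maps into itself. When $\Phi$ is compact in $C^1(I)$, it is the unique nonempty compact set satisfying
\[
X_\Phi=\bigcup_{\varphi\in\Phi}\varphi(X_\Phi).
\]
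The attractor of a finite family can have any Hausdorff dimension between zero and one. Our subject is whether the intermediate values can still occur when $\Phi$ is uncountable.

We denote Hausdorff dimension by $\dimH$ and the $n$th iterate of $\varphi$ by $\varphi^n$. The notation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\sim B$ means $A\lesssim B\lesssim A$. For $r\ge0$, set
\[
\Omega_r=\{z\in\C:\dist(z,I)<r\},\qquad
K_r=\{z\in\C:\dist(z,I)\le r\},\qquad
\|g\|_r=\max_{K_r}|g|.
\]
In particular, $\|g\|_0$ is the uniform norm on $I$.

Hochman \cite[Conjecture 1]{Hochman} conjectured that the attractor of an uncountable compact family of contracting \emph{similarities} of the line is a point or has dimension one. He proved this for families of positive dimension \cite[Theorem 2]{Hochman}, and he showed that the full statement follows from the exact overlaps conjecture \cite[Theorem 1]{Hochman}. The latter has now been proved for similarities of the line; see \cite{OpenAI} and Kittle and Kogler \cite{KK}. For nonlinear maps, Hochman posed the following question \cite[Problem 3]{Hochman}.
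\begin{quote}
Suppose that $\Phi$ is a compact family of contracting real analytic maps of $I$, that $\Phi$ has positive dimension, and that its attractor is not a singleton. Must the attractor have dimension one?
\end{quote}
He pointed out that his linearization argument needs a finite-dimensional parameter space. He also observed that smooth maps can be altered freely in the gaps of a compact set, which makes analytic maps the natural class for the question.

For finite analytic systems, Rapaport \cite{Rapaport} computed the dimension of the attractor under the \emph{exponential separation condition}, extending Hochman's theorem on self-similar sets \cite{HochmanAnnals}. This condition is difficult to verify for a given nonlinear system. B\'ar\'any, Kolossv\'ary, and Troscheit \cite{BKT} gave a sufficient condition in terms of a \emph{dual system} acting on holomorphic functions. They deduced that exponential separation holds on a $C^2$-open and dense set of systems; see also K\"aenm\"aki \cite{Kaenmaki}. In Hochman's problem, however, the maps are prescribed and cannot be perturbed.

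\subsection{Main results}

Our first theorem answers the question, with uncountability in place of positive dimension.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an uncountable family of analytic contractions.
\begin{enumerate}
\item[(i)] Either $X_\Phi$ is finite or $\dimH X_\Phi=1$.
\item[(ii)] If the maps in $\Phi$ are injective and have no common fixed point, then $\dimH X_\Phi=1$.
\end{enumerate}
\end{theorem}

A family of positive Hausdorff dimension, in any metric, is uncountable. Thus, part~(ii) gives an affirmative answer for injective maps. For noninjective maps, the question has to be amended in two degenerate cases: the attractor can be a finite set with more than one point, and constant maps must be excluded. Both occur in Example~\ref{ex:degenerate}. Part~(i) shows that there are no other exceptions.

Theorem~\ref{thm:main} fails for countably infinite compact families; see Proposition~\ref{prop:countable}. It also fails for $C^\infty$ maps, even if uncountably many of them have distinct restrictions to the attractor; see Proposition~\ref{prop:smooth}.

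One half of the proof does apply to countable families. We call $\Phi$ \emph{regular} if there are $R>0$ and $0<\lambda\le\theta<1$ such that every $\varphi\in\Phi$ extends holomorphically to $\Omega_R$ and
\begin{equation}\label{eq:regular}
\lambda\le|\varphi'(z)|\le\theta,\qquad z\in\Omega_R.
\end{equation}

\begin{theorem}\label{thm:growth}
Let $\Phi$ be a regular family of analytic contractions with no common fixed point. Suppose that, for some $\varphi\in\Phi$ and $0<r<R$,
\begin{equation}\label{eq:unbounded}
\sup_{\psi\in\Phi\setminus\{\varphi\}}
\frac{\|\psi-\varphi\|_r}{\|\psi-\varphi\|_0}=\infty.
\end{equation}
Then $\dimH X_\Psi=1$ for some finite exponentially separated family $\Psi\subset\Phi^+$. In particular, $\dimH X_\Phi=1$.
\end{theorem}

Condition \eqref{eq:unbounded} cannot hold inside a finite-dimensional vector space of functions. Thus, Theorem~\ref{thm:growth} makes use of the very feature that obstructs linearization.

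\subsection{Analytic self-embeddings}

For a compact set $X\subset I$, define
\[
\Sigma_X=\{g:I\to\R:\ g\text{ is real analytic and nonconstant, and }g(X)\subset X\}.
\]
The members of $\Sigma_X$ need not be contracting or injective. Countability questions for self-maps of Cantor sets are discussed by Hochman in \cite{HochmanCantor}. For analytic attractors, we prove the following strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:embeddings}
Let $X$ be the attractor of a family of analytic contractions. If $X$ is infinite and $\dimH X<1$, then $\Sigma_X$ is countable.
\end{theorem}

This applies, for example, to every infinite self-similar or analytic self-conformal subset of $I$ of dimension less than one, whatever its overlaps. For arbitrary closed sets, we have the following consequence of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:closed}
Let $E\subset I$ be nonempty and closed, with $\dimH E<1$. Then the injective analytic contractions that map $E$ into itself either form a countable set or have a common fixed point.
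\end{corollary}

Example~\ref{ex:fixed} shows that the second alternative cannot be omitted.

\subsection{Main ideas of the proofs}

After restricting to a subinterval, we may assume that $\Phi$ is regular. We then distinguish whether or not \eqref{eq:unbounded} holds for some $\varphi$.

Suppose first that it does. Following \cite{BKT}, we compare compositions through their pre-Schwarzian derivatives $Nf=f''/f'$. These satisfy
\begin{equation}\label{eq:chain}
N(f\circ\varphi)=T_\varphi(Nf),\qquad
T_\varphi h=\varphi'\cdot(h\circ\varphi)+N\varphi.
\end{equation}
The linear part of $T_\varphi$ is smoothing: it converts a bound on $K_{\theta R}$ into a bound on all of $\Omega_R$. We build a separated subsystem one map at a time. For a system that is already separated, every difference $Nf-N\tilde f$ grows by at most a fixed factor between $I$ and $K_r$. Now add a map $\psi$ for which $\psi-\varphi$ grows much faster. The smoothing property removes this growth from every occurrence of $\psi$ in a composition, except the innermost position. The contribution of that position therefore cannot be cancelled, and the enlarged system is again separated. Once the system is large enough, Rapaport's theorem gives dimension one.

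If \eqref{eq:unbounded} fails for every $\varphi$, then the normalized differences in an uncountable subfamily form a normal family with no zero limit. We use this to arrange maps of $\Phi^+$ in a binary tree of any prescribed depth $D$, with derivative bounds independent of $D$. A random composition of these maps makes about $D$ independent binary choices whose effects have size comparable to any given small $\delta$. Sperner's theorem shows that these choices spread the limit point almost uniformly between the scales $\delta$ and $\sqrt D\,\delta$. Summing over scales gives
\[
\dimH X_\Phi\ge1-\frac{C}{\log D}.
\]
The use of Sperner's theorem follows Erd\H os's solution of the Littlewood--Offord problem \cite{Erdos}. The idea of collecting contributions to one scale from many positions in a composition also underlies the variance summation method of Kittle and Kogler \cite{KKac}.

Section~\ref{sec:preliminaries} contains the background results. We prove Theorem~\ref{thm:growth} in Section~\ref{sec:growth}, and we treat families of bounded growth in Section~\ref{sec:bounded}. The two cases are combined in Section~\ref{sec:main}. The examples are given in Section~\ref{sec:examples}.

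\section{Preliminaries}\label{sec:preliminaries}

In this section, we record the distortion estimates for regular families and the two dimension theorems that we quote. We then prove a compactness lemma for holomorphic functions.

\subsection{Attractors and distortion}

We use two elementary facts about attractors. First, every neighborhood of a point of $X_\Phi$ contains $f(I)$ for some $f\in\Phi^+$. Indeed, it contains the fixed point of an element of $\Phi^+$ in its interior, and we may take a high power of that element. Second, if the maps in $\Phi$ are injective and have no common fixed point, then $X_\Phi$ is infinite. To see this, iterate one map on a point of $X_\Phi$ that it does not fix.

For a word $u=\varphi_1\cdots\varphi_n$ with letters in $\Phi$, write
\[
f_u=\varphi_1\circ\cdots\circ\varphi_n,\qquad H_u=Nf_u.
\]
The last letter acts first, and the empty word gives the identity map. By \eqref{eq:chain}, $H_{u\varphi}=T_\varphi H_u$.

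Suppose that $\Phi$ satisfies \eqref{eq:regular}, and let $0\le r<R$. Every $\varphi\in\Phi$ maps $K_r$ into $K_{\theta r}$, and Cauchy's estimate gives $\|N\varphi\|_r\le\lambda^{-1}(R-r)^{-1}$. Hence, by induction on the length of $u$,
\begin{equation}\label{eq:H-bound}
\|H_u\|_r\le\frac1{\lambda(R-r)(1-\theta)}.
\end{equation}
Integrating along segments in the convex set $K_r$, we obtain the bounded distortion estimate
\begin{equation}\label{eq:distortion}
|f_u'(z)|\sim|f_u(I)|,\qquad z\in K_r,
\end{equation}
uniformly in $u$. Here $|J|$ denotes the length of an interval $J$.

\subsection{Dimensions of attractors of finite systems}

A finite family $\Psi$ is \emph{exponentially separated} if there is $c>0$ such that, for infinitely many $n$,
\[
\|f_u-f_v\|_0\ge c^n\qquad\text{for all distinct }u,v\in\Psi^n.
\]

\begin{theorem}[{Rapaport \cite[Corollary 1.3]{Rapaport}}]\label{thm:rapaport}
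Let $\Psi$ be a finite exponentially separated family of analytic contractions with nowhere vanishing derivatives and no common fixed point. Then $\dimH X_\Psi=\min\{1,s(\Psi)\}$, where $s(\Psi)$ is the zero of the strictly decreasing function
\[
t\longmapsto\lim_{n\to\infty}\frac1n\log\sum_{u\in\Psi^n}\|f_u'\|_0^t.
\]
\end{theorem}

In particular, such a family has $\dimH X_\Psi=1$ if all its derivatives have modulus at least $\lambda$ and $\#\Psi\ge1/\lambda$.

We also need the equality of Hausdorff and box dimensions. Falconer \cite[Theorem 4]{Falconer} proved it for every nonempty compact set $X$ with the following property: there is $c>0$ such that, for all $x\in X$ and all sufficiently small $t$, some map $f:X\to X\cap[x-t,x+t]$ satisfies $|f(y)-f(z)|\ge ct|y-z|$. For the attractor of a finite regular family, \eqref{eq:distortion} provides such a map of the form $f_u$. Thus,
\begin{equation}\label{eq:box}
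\dimH X_\Psi=\overline{\dim}_B X_\Psi
\qquad\text{for every finite regular family }\Psi.
\end{equation}

\subsection{Holomorphic functions of bounded growth}

The next lemma says that a bounded holomorphic function which is not too small behaves like a polynomial of bounded degree.

\begin{lemma}\label{lem:normal}
Let $0\le r<r'$ and $c>0$. There is an integer $k\ge0$ such that every holomorphic function $g$ on $\Omega_{r'}$ with $|g|\le1$ and $\|g\|_r\ge c$ has the following properties.
\begin{enumerate}
\item[(i)] For every interval $J\subset I$, one has $\sup_J|g|\gtrsim|J|^k$. In particular, $\|g\|_0\gtrsim1$.
\item[(ii)] If $J\subset I$ is an interval, $L\ge1$, and $z\in K_r$ satisfies $\dist(z,J)\le L|J|$, then $|g(z)|\lesssim L^k\sup_J|g|$.
\item[(iii)] If $x_0,\ldots,x_k\in I$ are distinct, then $\max_i|g(x_i)|\gtrsim1$.
\end{enumerate}
The constants depend only on $r$, $r'$, and $c$, and in {\rm(iii)} also on the points $x_i$.
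\end{lemma}

\begin{proof}
We claim that there are $k$ and $C$ such that each such $g$ satisfies
\begin{equation}\label{eq:polynomial}
C^{-1}|P|\le|g|\le C|P|\quad\text{on }K_r
\end{equation}
for some monic polynomial $P$ of degree at most $k$. Otherwise, choose $g_j$ for which this fails with $k=C=j$. By Montel's theorem, we may assume that $g_j\to g_\infty$ locally uniformly on $\Omega_{r'}$. The limit is nonzero, since $\|g_\infty\|_r\ge c$. Choose $s\in(r,r')$ so that $g_\infty$ has no zero on $\partial K_s$, and let $P_j$ be the monic polynomial whose roots are the zeros of $g_j$ in $K_s$, with multiplicity. By Hurwitz's theorem, for large $j$ the degree of $P_j$ is constant and its roots stay away from $\partial K_s$. Hence, $g_j/P_j$ and $P_j/g_j$ are uniformly bounded on $\partial K_s$. Both are holomorphic near $K_s$, so they are uniformly bounded on $K_s$. This contradiction proves the claim.

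It remains to check the three properties for $P$. Every interval $J\subset I$ contains a point $x$ whose distance from each root of $P$ is at least $|J|/(2k+2)$. This gives (i). For $z$ as in (ii) and every root $\zeta$,
\[
|z-\zeta|\le|x-\zeta|+(L+1)|J|\lesssim L|x-\zeta|,
\]
and multiplying over the roots gives (ii). Finally, one of the $k+1$ points $x_i$ has distance at least $\frac12\min_{i\ne j}|x_i-x_j|$ from every root. This gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

In this section, we construct large exponentially separated subsystems. We first show that separated systems satisfy a uniform growth estimate. We then use that estimate to enlarge them.

\subsection{Separated systems}

Call a finite regular family $\Psi$ \emph{separated} if there is $c>0$ such that
\begin{equation}\label{eq:separated}
\|H_u-H_v\|_0\ge c
\end{equation}
whenever $u$ and $v$ are words over $\Psi$ of the same length with different last letters. A singleton is separated. This is a form of the strong separation condition for the dual system $\{T_\varphi\}$ of \cite{BKT}. The last assertion of the next lemma is contained in the results of that paper; we include the short deduction.

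\begin{lemma}\label{lem:separated}
Let $\Psi$ be separated, and let $0<r<R$. There is $A\ge1$ such that, for all words $u,v$ over $\Psi$ of the same length,
\begin{equation}\label{eq:doubling}
\|H_u-H_v\|_r\le A\|H_u-H_v\|_0.
\end{equation}
Moreover, $\Psi$ is exponentially separated.
\end{lemma}

\begin{proof}
Let $u,v\in\Psi^n$ be distinct. Write $u=u'w$ and $v=v'w$, where $u'$ and $v'$ have different last letters, and set $g=H_{u'}-H_{v'}$. The chain rule gives
\[
H_u-H_v=f_w'\cdot(g\circ f_w).
\]
By \eqref{eq:H-bound} and \eqref{eq:separated}, Lemma~\ref{lem:normal} applies to a fixed multiple of $g$, with $r'=(r+R)/2$ and with constants independent of the words. Let $J=f_w(I)$. By \eqref{eq:distortion}, $|f_w'|\sim|J|$ on $K_r$. Hence, $f_w(K_r)$ is a subset of $K_r$ lying within distance $C|J|$ of $J$. Lemma~\ref{lem:normal}(ii) now yields
\[
\|H_u-H_v\|_r\lesssim|J|\sup_J|g|\lesssim\|H_u-H_v\|_0,
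\]
which is \eqref{eq:doubling}. Since $|J|\ge\lambda^n$, Lemma~\ref{lem:normal}(i) also gives
\begin{equation}\label{eq:H-lower}
\|H_u-H_v\|_0\gtrsim\lambda^{(k+1)n}.
\end{equation}

Set $e=f_u-f_v$. This function is bounded on $\Omega_R$, uniformly in $u$ and $v$, so $\|e'''\|_0\lesssim1$. Since $\|e\|_0\le1$, the usual interpolation inequality for derivatives gives $\|e'\|_0+\|e''\|_0\lesssim\|e\|_0^{1/3}$. Therefore,
\[
\|H_u-H_v\|_0=\left\|\frac{e''-H_ve'}{f_u'}\right\|_0
\lesssim\lambda^{-n}\|e\|_0^{1/3}.
\]
Together with \eqref{eq:H-lower}, this gives $\|f_u-f_v\|_0\gtrsim\lambda^{3(k+2)n}$ for every $n$. Thus, $\Psi$ is exponentially separated.
\end{proof}

\subsection{Adding one map}

The following proposition is the main step in the proof of Theorem~\ref{thm:growth}.

\begin{proposition}\label{prop:add}
Let $\Phi$ satisfy \eqref{eq:regular}, and fix $\theta R<s<r<R$. Let $\Psi\subset\Phi$ be finite and separated, and let $\varphi\in\Psi$. There is $\eta>0$ such that $\Psi\cup\{\psi\}$ is separated whenever $\psi\in\Phi\setminus\Psi$ and
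\[
\|\psi-\varphi\|_s\le\eta\|\psi-\varphi\|_r.
\]
\end{proposition}

\begin{proof}
Set $d=\psi-\varphi$, $\eps=\|d\|_s$, and $r_0=\theta R$. Thus,
\begin{equation}\label{eq:eps}
\eps\le\eta\|d\|_r\lesssim\eta.
\end{equation}
In this proof, implicit constants may depend on $R,\lambda,\theta,s,r$, and $\Psi$. They do not depend on $\psi$, on $\eta$, or on the words considered.

We first estimate the effect of changing the last letter of a word from $\varphi$ to $\psi$. For a word $w$ over $\Phi$, let $G_w=H_{w\psi}-H_{w\varphi}$. By \eqref{eq:chain},
\[
G_w=\frac{d''-(N\varphi)\,d'}{\psi'}+d'\cdot(H_w\circ\psi)
+\varphi'\cdot(H_w\circ\psi-H_w\circ\varphi).
\]
Both $\varphi$ and $\psi$ map $K_r$ into the convex set $K_{r_0}$. On that set, $H_w$ and $H_w'$ are uniformly bounded, by \eqref{eq:H-bound} and Cauchy's estimate. Hence,
\begin{equation}\label{eq:ode}
\left|G_w(z)-\frac{d''(z)}{\psi'(z)}\right|\lesssim|d(z)|+|d'(z)|,
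\qquad z\in K_r.
\end{equation}
Since $r_0<s$, Cauchy's estimates for $d$ give
\begin{equation}\label{eq:G-small}
\|G_w\|_{r_0}\lesssim\eps.
\end{equation}
On the other hand, \eqref{eq:ode} implies $|d''|\lesssim\|G_w\|_r+|d|+|d'|$ on $K_r$, while $|d|+|d'|\lesssim\eps$ on $I$. Join a point of $K_r$ to its nearest point in $I$, and apply Gr\"onwall's inequality to $|d|+|d'|$ along this segment. We obtain
\begin{equation}\label{eq:G-large}
\|d\|_r\lesssim\|G_w\|_r+\eps.
\end{equation}

We next show that all other occurrences of $\psi$ contribute only $O(\eps)$, even on $K_r$. For a word $w$ over $\Psi\cup\{\psi\}$, let $\bar w$ be the word over $\Psi$ obtained by replacing every $\psi$ with $\varphi$. Set $E_w=H_w-H_{\bar w}$. For every letter $a$,
\[
E_{wa}=a'\cdot(E_w\circ a)+\mathbf1_{\{a=\psi\}}G_{\bar w}.
\]
Since $a(K_r)\subset K_{r_0}$, it follows that
\begin{equation}\label{eq:recursion}
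\bigl\|E_{wa}-\mathbf1_{\{a=\psi\}}G_{\bar w}\bigr\|_r
\le\theta\|E_w\|_{r_0}.
\end{equation}
By \eqref{eq:G-small}, this gives $\|E_{wa}\|_{r_0}\le\theta\|E_w\|_{r_0}+C\eps$. Iterating from the empty word, and then returning to \eqref{eq:recursion}, we conclude that
\begin{equation}\label{eq:errors}
\|E_w\|_{r_0}\lesssim\eps,\qquad
\bigl\|E_{wa}-\mathbf1_{\{a=\psi\}}G_{\bar w}\bigr\|_r\lesssim\eps.
\end{equation}

Now let $u$ and $v$ be words over $\Psi\cup\{\psi\}$ of the same length with different last letters. Write
\[
\Delta=H_u-H_v,\qquad \Delta_0=H_{\bar u}-H_{\bar v}.
\]
The first bound in \eqref{eq:errors} gives $\|\Delta-\Delta_0\|_0\lesssim\eps$. Suppose that $\bar u$ and $\bar v$ have different last letters. Then $\|\Delta_0\|_0\ge c$, where $c$ is the constant in \eqref{eq:separated} for $\Psi$. By \eqref{eq:eps}, we have $\|\Delta\|_0\ge c/2$ when $\eta$ is small.

Otherwise, after interchanging the words, $u=w\psi$ and $v$ ends in $\varphi$. The second bound in \eqref{eq:errors} gives
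\[
\|\Delta-\Delta_0-G_{\bar w}\|_r\lesssim\eps.
\]
Since $\bar u$ and $\bar v$ are words over $\Psi$, Lemma~\ref{lem:separated} gives
\[
\|\Delta_0\|_r\le A\|\Delta_0\|_0\lesssim\|\Delta\|_0+\eps.
\]
Thus, $\|G_{\bar w}\|_r\lesssim\|\Delta\|_r+\eps$. By \eqref{eq:G-large} and \eqref{eq:eps},
\[
\|d\|_r\lesssim\|\Delta\|_r+\eta\|d\|_r.
\]
For small $\eta$, the last term can be absorbed, and we get $\|\Delta\|_r\gtrsim\|d\|_r>0$. The functions $\Delta$ are uniformly bounded on $\Omega_{(r+R)/2}$ by \eqref{eq:H-bound}. Lemma~\ref{lem:normal}(i) therefore bounds $\|\Delta\|_0$ below by a positive constant, which depends on $\psi$ but not on $u$ or $v$. This proves that $\Psi\cup\{\psi\}$ is separated.
\end{proof}

\subsection{Construction of a system of dimension one}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Increasing $r$ preserves \eqref{eq:unbounded}, so we may fix $s$ with $\theta R<s<r<R$. Choose $\psi_j\in\Phi\setminus\{\varphi\}$ such that the differences $d_j=\psi_j-\varphi$ satisfy $\|d_j\|_0/\|d_j\|_r\to0$. Then
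\begin{equation}\label{eq:dj}
\frac{\|d_j\|_s}{\|d_j\|_r}\longrightarrow0,
\qquad \|d_j\|_r\longrightarrow0.
\end{equation}
The first limit follows from Lemma~\ref{lem:normal}(i), applied to $d_j/\|d_j\|_r$ with radii $s<r$. For the second, note that the $d_j$ are uniformly bounded on $\Omega_R$, so $\|d_j\|_0\to0$; now apply the same lemma with radii $r<R$.

We first find a separated pair with no common fixed point. Proposition~\ref{prop:add}, applied to the singleton $\{\varphi\}$, gives $\psi\ne\varphi$ in $\Phi$ such that $\{\varphi,\psi\}$ is separated. Let $c$ be its constant in \eqref{eq:separated}. Let $p$ be the fixed point of $\varphi$, and choose $\chi\in\Phi$ with $\chi(p)\ne p$. For an integer $L\ge1$, set
\[
\alpha=\varphi^L,\qquad
\beta=
\begin{cases}
\psi^L,&\psi(p)\ne p,\\
\chi\circ\psi^L,&\psi(p)=p.
\end{cases}
\]
Then $\alpha$ fixes $p$ and $\beta$ does not. Two words over $\{\alpha,\beta\}$ with different last letters represent maps $f\circ\varphi^L$ and $\tilde f\circ\psi^L$, where $f,\tilde f\in\Phi^+\cup\{\mathrm{id}\}$. By \eqref{eq:chain} and \eqref{eq:H-bound},
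\[
\|N(f\circ\varphi^L)-N(\tilde f\circ\psi^L)\|_0
\ge\|N(\varphi^L)-N(\psi^L)\|_0-C\theta^L
\ge c-C\theta^L.
\]
Fix $L$ so large that the right side is positive. Then $\{\alpha,\beta\}$ is separated.

Set $\alpha_j=\varphi^{L-1}\circ\psi_j$. The maps $\alpha,\beta,\alpha_1,\alpha_2,\ldots$ satisfy \eqref{eq:regular} with $\lambda^{L+1}$ in place of $\lambda$. Taylor's formula gives
\[
\alpha_j-\alpha=\bigl((\varphi^{L-1})'\circ\varphi\bigr)\,d_j+O(|d_j|^2)
\quad\text{on }K_r.
\]
By \eqref{eq:dj}, $|\alpha_j-\alpha|\sim|d_j|$ on $K_r$ for large $j$, and hence
\[
\frac{\|\alpha_j-\alpha\|_s}{\|\alpha_j-\alpha\|_r}\longrightarrow0.
\]
In particular, $\alpha_j$ eventually leaves every finite set. Starting from $\{\alpha,\beta\}$, we can therefore apply Proposition~\ref{prop:add} repeatedly, each time adding a map $\alpha_j$ with $j$ sufficiently large. After finitely many steps, we obtain a separated family $\Psi\subset\Phi^+$ with $\#\Psi\ge\lambda^{-L-1}$.

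This family has no common fixed point, and it is exponentially separated by Lemma~\ref{lem:separated}. Theorem~\ref{thm:rapaport} gives $\dimH X_\Psi=1$. Since $X_\Psi\subset X_\Phi$, the theorem follows.
\end{proof}

\section{Families of bounded growth}\label{sec:bounded}

In this section, we treat the case complementary to Theorem~\ref{thm:growth}. Here uncountability is essential, and no separation theorem is used.

\begin{proposition}\label{prop:bounded}
Let $\Phi$ be a regular family with no common fixed point. Suppose that there are an uncountable subfamily $\Phi_0\subset\Phi$ and constants $0<r<R$ and $M\ge1$ such that
\begin{equation}\label{eq:bounded}
\|\psi-\varphi\|_r\le M\|\psi-\varphi\|_0,\qquad\varphi,\psi\in\Phi_0.
\end{equation}
Then $\dimH X_\Phi=1$.
\end{proposition}

We keep these hypotheses throughout the section.

\subsection{A binary tree of maps}

For $D\ge1$, let $V_D$ be the set of binary strings of length less than $D$, including the empty string. We call its elements \emph{nodes}, and we call the elements of $\{0,1\}^D$ \emph{leaves}.

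\begin{lemma}\label{lem:tree}
There are constants $c_0,C_0>0$ and a regular family $\Gamma\subset\Phi^+$, whose derivatives all have the same sign on $I$, with the following property. For every $D\ge1$ and $0<\kappa<1$, there are numbers $\eps_v\in(0,1]$, $v\in V_D$, and maps $\gamma_\omega\in\Gamma$, $\omega\in\{0,1\}^D$, such that:
\begin{enumerate}
\item[(i)] for distinct nodes $v$ and $w$, either $\eps_v\le\kappa\eps_w$ or $\eps_w\le\kappa\eps_v$;
\item[(ii)] if $\omega$ begins with $v0$ and $\tau$ begins with $v1$, then
\[
c_0\eps_v\le\gamma_\tau-\gamma_\omega\le C_0\eps_v,\qquad
|\gamma_\tau'-\gamma_\omega'|\le C_0\eps_v
\qquad\text{on }I.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first move the differences away from their zeros. Let $d=\psi-\varphi$, where $\varphi,\psi\in\Phi_0$ are distinct. By \eqref{eq:bounded}, Lemma~\ref{lem:normal} applies to $d/\|d\|_r$, with radii $0<r$ and with $c=1/M$. Let $k$ be the resulting integer. Since $X_\Phi$ is infinite, we can fix distinct points $x_0,\ldots,x_k\in X_\Phi$. There is then $c_0>0$, independent of $d$, such that
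\[
\max_i|d(x_i)|\ge4c_0\|d\|_0.
\]
Cauchy's estimate and \eqref{eq:bounded} give
\begin{equation}\label{eq:derivative}
\|d'\|_0\le\frac Mr\|d\|_0.
\end{equation}
Choose $f_i\in\Phi^+$ so that $f_i(I)$ lies within distance $c_0r/M$ of $x_i$. Call a pair of distinct maps $\varphi,\psi$ \emph{$i$-good} if
\[
|(\psi-\varphi)\circ f_i|\ge3c_0\|\psi-\varphi\|_0\quad\text{on }I.
\]
Every pair of distinct maps in $\Phi_0$ is $i$-good for some $i$.

There are an index $i$ and an uncountable set $\Phi_1\subset\Phi_0$ such that every uncountable subset of $\Phi_1$ contains an $i$-good pair. Otherwise, passing to subsets successively for $i=0,\ldots,k$ would give an uncountable set with no good pair at all. This property of $\Phi_1$ is inherited by uncountable subsets. We may therefore assume that the derivatives of its members all have the same sign. Since $C(I)$ is separable, after deleting countably many maps we may also assume that every nonempty relatively open subset of $\Phi_1$, in the norm $\|\cdot\|_0$, is uncountable. Set
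\[
\Gamma=\{\varphi\circ f_i:\varphi\in\Phi_1\}.
\]

We now construct nonempty relatively open sets $U_v\subset\Phi_1$, starting with $U_\emptyset=\Phi_1$. Treat the nodes one at a time, in order of nondecreasing length. When $v$ is reached, shrink $U_v$ so that its diameter is at most $\kappa\eps_w$ for every node $w$ treated earlier. Choose an $i$-good pair $\varphi,\psi\in U_v$. The function $(\psi-\varphi)\circ f_i$ has constant sign, and we label the pair so that it is positive. Set $\eps_v=\|\psi-\varphi\|_0$. Let $U_{v0}$ and $U_{v1}$ consist of the elements of $U_v$ at distance less than $c_0\eps_v$ from $\varphi$ and $\psi$, respectively.

Finally, choose $\varphi_\omega\in U_\omega$ for each leaf, and set $\gamma_\omega=\varphi_\omega\circ f_i$. Property~(i) holds by construction. In the situation of (ii),
\[
\gamma_\tau-\gamma_\omega\ge3c_0\eps_v-2c_0\eps_v,\qquad
\|\varphi_\tau-\varphi_\omega\|_0\le(1+2c_0)\eps_v.
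\]
The bound for the derivatives follows from \eqref{eq:derivative}.
\end{proof}

\subsection{Independent choices at a prescribed scale}

By \eqref{eq:distortion}, we can fix $0<\kappa\le1/2$ such that
\begin{equation}\label{eq:kappa}
\kappa\|f'\|_0\le\|(f\circ\gamma)'\|_0\le\theta\|f'\|_0,
\qquad f\in\Gamma^+\cup\{\mathrm{id}\},\quad\gamma\in\Gamma.
\end{equation}
Apply Lemma~\ref{lem:tree} with this $\kappa$ and an arbitrary $D$, and let $\Gamma_D$ be the family of the maps $\gamma_\omega$. For the rest of this section, constants depend only on $\Gamma$, $\kappa$, $c_0$, and $C_0$. In particular, they are independent of $D$.

Let $b=(b_{n,v})_{n\ge1,\,v\in V_D}$ be an array of independent fair bits. Its $n$th row determines a leaf $\omega_n$: start at the empty string and, at the node $v$, append the digit $b_{n,v}$. Define the random point
\[
Y=\lim_{n\to\infty}\gamma_{\omega_1}\circ\cdots\circ\gamma_{\omega_n}(0)\in X_{\Gamma_D}.
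\]

\begin{lemma}\label{lem:bits}
Let $0<\delta<\min_v\eps_v$. There are a $\sigma$-algebra $\cG$ and a $\cG$-measurable random integer $Z\ge0$, with $\E Z=D$ and $\Var Z\le D$, such that almost surely
\begin{equation}\label{eq:bits}
\sup_{y\in\R}\PP\bigl(Y\in[y,y+\delta)\mid\cG\bigr)\lesssim(1+Z)^{-1/2},
\qquad
\Var(Y\mid\cG)\lesssim\delta^2Z.
\end{equation}
\end{lemma}

\begin{proof}
We select the bits whose effect on $Y$ is comparable to $\delta$. To preserve their independence, we make the selection from auxiliary leaves $\tilde\omega_n$ that do not depend on the selected bits.

Suppose that $\tilde\omega_1,\ldots,\tilde\omega_{n-1}$ have been defined, and let
\[
\rho_{n-1}=\|(\gamma_{\tilde\omega_1}\circ\cdots\circ\gamma_{\tilde\omega_{n-1}})'\|_0,
\qquad\rho_0=1.
\]
For a node $v$, set $n_v=n$ if $n$ is the first index for which $\rho_{n-1}\eps_v\le\delta$. Since $\delta<\eps_v$, \eqref{eq:kappa} gives
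\begin{equation}\label{eq:due}
\kappa\delta<\rho_{n_v-1}\eps_v\le\delta.
\end{equation}
By Lemma~\ref{lem:tree}(i), at most one node has $n_v=n$. Call that node \emph{active} if it is a prefix of $\omega_n$. This depends only on the bits of row $n$ at the proper prefixes of $v$. If $v$ is active, let $\tilde\omega_n$ be the leaf determined by row $n$ after $b_{n,v}$ has been replaced with $0$. If there is no active node at time $n$, let $\tilde\omega_n=\omega_n$. This completes the recursion. Every $n_v$ is finite, because $\rho_n\le\theta^n$.

Let $S=\{(n_v,v):v\text{ is active}\}$ and $Z=\#S$. The times $n_v$ are distinct, and they occur in the deterministic order of increasing $\eps_v$. Moreover, the event $\{n_v=n\}$ is determined by the first $n-1$ rows. Given the rows preceding $n_v$, the node $v$ is therefore active with probability $2^{-|v|}$, where $|v|$ is its length. It follows that the events $\{v\text{ is active}\}$ are independent. Hence,
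\[
\Var Z\le\E Z=\sum_{v\in V_D}2^{-|v|}=D.
\]

Let $\cG$ be generated by $S$ and the bits outside $S$. The recursion never reads a bit indexed by $S$. Thus, for each finite set $S_0$, the event $\{S=S_0\}$ depends only on the bits outside $S_0$. Conditionally on $\cG$, the $Z$ bits indexed by $S$ are therefore independent and fair. The leaves $\tilde\omega_n$ and the numbers $\rho_n$ are $\cG$-measurable.

We next compare the true derivatives with the $\rho_n$. Consider a composition $f\circ\gamma_\omega\circ g$ of maps in $\Gamma$, and replace $\gamma_\omega$ with $\gamma_\tau$, where $\omega,\tau$, and $v$ are as in Lemma~\ref{lem:tree}(ii). At each point of $I$, the logarithm of the modulus of the derivative changes by at most
\[
\|Nf\|_0\|\gamma_\tau-\gamma_\omega\|_0+C\|\gamma_\tau'-\gamma_\omega'\|_0\lesssim\eps_v.
\]
Passing from $(\tilde\omega_n)$ to $(\omega_n)$ requires at most one such replacement for each node. Since $\sum_v\eps_v\le2$, we obtain
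\begin{equation}\label{eq:compare}
|(\gamma_{\omega_1}\circ\cdots\circ\gamma_{\omega_n})'|\sim\rho_n\quad\text{on }I,
\end{equation}
for every $n$ and all values of the selected bits.

Condition on $\cG$, and regard $Y$ as a function on $\{0,1\}^S$. Changing the single bit $b_{n_v,v}$ from $0$ to $1$ changes $Y$ by
\[
f(\gamma_\tau(x))-f(\gamma_\omega(x)),\qquad
f=\gamma_{\omega_1}\circ\cdots\circ\gamma_{\omega_{n_v-1}}.
\]
Here $\omega$ begins with $v0$, $\tau$ begins with $v1$, and $x\in I$ is determined by the later rows. By Lemma~\ref{lem:tree}(ii), \eqref{eq:due}, and \eqref{eq:compare}, the modulus of this change lies in $[c_1\delta,C_1\delta]$ for constants $c_1,C_1>0$. Its sign is that of $f'$, which depends only on $n_v$. After interchanging $0$ and $1$ in some coordinates, $Y$ is thus increasing in each coordinate, with all increments in $[c_1\delta,C_1\delta]$.

Revealing the selected bits one at a time writes $Y-\E(Y\mid\cG)$ as a sum of $Z$ martingale differences, each of modulus at most $C_1\delta$. This proves the variance bound in \eqref{eq:bits}. The subset of $\{0,1\}^S$ on which $Y\in[y,y+\delta)$ contains no chain with more than $1+1/c_1$ elements. It is therefore a union of at most $1+1/c_1$ antichains. By Sperner's theorem, each antichain has probability at most
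\[
2^{-Z}\binom Z{\lfloor Z/2\rfloor}\lesssim(1+Z)^{-1/2}.
\]
This proves the remaining bound.
\end{proof}

\subsection{The entropy estimate}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Take $D=4^\ell$, where $\ell\ge2$. Write $\Ent$ for Shannon entropy in base two, and set $Y_m=\lfloor2^mY\rfloor$. For every sufficiently large $m$, we can apply Lemma~\ref{lem:bits} with $\delta=2^{-m-\ell}$.

Chebyshev's inequality gives $\PP(Z\ge D/2)\ge1-4/D$. The first bound in \eqref{eq:bits} therefore implies
\[
\Ent(Y_{m+\ell}\mid\cG)\ge\frac12\E\log_2(1+Z)-C\ge\ell-C'.
\]
By the second bound, the integer-valued random variable $W=Y_m-\lfloor\E(2^mY\mid\cG)\rfloor$ satisfies
\[
\E W^2\lesssim1+4^m\delta^2D=2.
\]
An integer-valued random variable with bounded second moment has bounded entropy. Thus, $\Ent(Y_m\mid\cG)\le\Ent(W)\le C$. Since $Y_m$ is a function of $Y_{m+\ell}$, and conditioning does not increase entropy,
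\begin{align*}
\Ent(Y_{m+\ell})-\Ent(Y_m)
&=\Ent(Y_{m+\ell}\mid Y_m)
\ge\Ent(Y_{m+\ell}\mid Y_m,\cG)\\
&=\Ent(Y_{m+\ell}\mid\cG)-\Ent(Y_m\mid\cG)
\ge\ell-C.
\end{align*}
The resulting inequality no longer involves $\cG$, so we may sum it over $m$ in an arithmetic progression of step $\ell$. The entropy $\Ent(Y_m)$ is at most the logarithm of the number of dyadic intervals of length $2^{-m}$ that meet $X_{\Gamma_D}$. Using \eqref{eq:box}, we obtain
\[
\dimH X_\Phi\ge\dimH X_{\Gamma_D}=\overline{\dim}_B X_{\Gamma_D}\ge1-\frac C\ell.
\]
The constant is independent of $\ell$. Letting $\ell\to\infty$ proves the proposition.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:embeddings} and Corollary~\ref{cor:closed}}\label{sec:main}

In this section, we first combine the two cases for regular families. We then remove the regularity assumption by localizing away from critical points.

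\begin{proposition}\label{prop:regular}
If $\Phi$ is an uncountable regular family with no common fixed point, then $\dimH X_\Phi=1$.
\end{proposition}

\begin{proof}
Set $r=R/2$, and let $M(\varphi)$ denote the supremum in \eqref{eq:unbounded}. If $M(\varphi)=\infty$ for some $\varphi\in\Phi$, apply Theorem~\ref{thm:growth}. Otherwise, there is an integer $M$ for which $\Phi_0=\{\varphi\in\Phi:M(\varphi)\le M\}$ is uncountable. This subfamily satisfies \eqref{eq:bounded}, so Proposition~\ref{prop:bounded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embeddings}]
Write $X=X_\Phi$. Assuming that $X$ is infinite and $\Sigma_X$ is uncountable, we show that $\dimH X=1$.

Fix $\varphi\in\Phi$, with fixed point $p\in X$. Let $B$ be the set of all $x\in I$ such that, for some $j\ge0$, the point $\varphi^j(x)$ equals $p$ or is a critical point of $\varphi$. We claim that $B$ is finite. Choose $t>0$ so small that
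\[
U=\{x\in I:0<|x-p|<t\}
\]
contains no critical point of $\varphi$ and no preimage of $p$. Then $\varphi(U)\subset U$, and $\varphi^{j_0}(I)\subset U\cup\{p\}$ for some $j_0$. Hence, it suffices to consider $j\le j_0$ in the definition of $B$. Nonconstant analytic maps are finite-to-one on $I$, which proves the claim.

Since $X$ is infinite, there is a compact interval $J\subset(0,1)\setminus B$ whose interior contains two points of $X$. Choose $a,b\in\Phi^+$ such that $a(I)$ and $b(I)$ are disjoint subsets of the interior of $J$. Fix an analytic extension of $a$ to a compact interval $I'$ containing $I$ in its interior.

Let $h$ be any nonconstant real analytic function defined near $p$, with $h(p)$ in the interior of $J$. The intervals $\varphi^m(J)$ shrink to $p$ without containing it, and $(\varphi^m)'$ has no zero on $J$. Also, $h'$ has no zero in a punctured neighborhood of $p$. For all large $m$, we therefore have
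\begin{equation}\label{eq:localize}
(h\circ\varphi^m)(J)\subset J,\qquad
0<|(h\circ\varphi^m)'|<1\quad\text{on }J.
\end{equation}
This applies to $h=a$ and $h=b$. It also applies to $h=a\circ g$ for every $g\in\Sigma_X$, because $g(p)\in X$. For each of these functions, fix an integer $m$ satisfying \eqref{eq:localize}. In the last case, take $m=m(g)$ so large that $g(\varphi^m(J))$ lies in the interior of $I'$. Let $\Psi$ be the resulting family of contractions of $J$. Every member of $\Psi$ maps $X\cap J$ into itself, and the two maps coming from $a$ and $b$ have disjoint images.

We check that $\Psi$ is uncountable. It suffices to show that, for fixed $m$, only finitely many $g$ with $m(g)=m$ give the same function $F=a\circ g$ on $\varphi^m(J)$. The function $F$ is nonconstant, and $a$ has finitely many critical values on $I'$. Choose an interior point $x$ of $\varphi^m(J)$ such that $F(x)$ is not one of them. There are finitely many possible values $g(x)\in a^{-1}(F(x))$. Each determines $g$ near $x$ by the inverse function theorem, and hence on $I$ by analyticity.

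Now identify $J$ with $I$ by an affine map. By \eqref{eq:localize}, each member of $\Psi$ satisfies \eqref{eq:regular} with $R=\lambda=1-\theta=1/n$ for all large $n$. Thus, $\Psi$ has an uncountable regular subfamily containing the two maps with disjoint images. Its attractor has dimension one by Proposition~\ref{prop:regular}, and it is contained in $X\cap J$. Hence, $\dimH X=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi\subset\Sigma_{X_\Phi}$, part~(i) follows from Theorem~\ref{thm:embeddings}. Under the hypotheses of part~(ii), $X_\Phi$ is infinite, as noted in Section~\ref{sec:preliminaries}. Part~(i) then gives $\dimH X_\Phi=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Let $\Phi$ be the family in the statement. If it were uncountable and had no common fixed point, Theorem~\ref{thm:main}(ii) would give $\dimH X_\Phi=1$. This is impossible, because $X_\Phi\subset E$.
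\end{proof}

\section{Sharpness examples}\label{sec:examples}

In this section, we show that the hypotheses and the exceptional cases in our results are needed. We also give an explicit application of Theorem~\ref{thm:growth}.

\begin{example}\label{ex:degenerate}
The maps
\[
x\longmapsto tx(1-x),\qquad x\longmapsto1-tx(1-x),\qquad 1/4\le t\le1/2,
\]
form a compact one-dimensional family of analytic contractions. They preserve $\{0,1\}$, and each of these two points is fixed by some of them. Thus, the attractor is $\{0,1\}$, and ``finite'' cannot be replaced with ``a singleton'' in Theorem~\ref{thm:main}(i). Constant maps must be excluded, since the constants with values in the middle-third Cantor set have that set as their attractor.
\end{example}

The next proposition compares two countable families, each of which converges to $x/10$.

\begin{proposition}\label{prop:countable}
Consider the countably infinite compact families
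\begin{align*}
\Phi_1&=\Bigl\{\frac x{10}\Bigr\}\cup\Bigl\{\frac x{10}+\frac1{10^j}:j\ge1\Bigr\},\\
\Phi_2&=\Bigl\{\frac x{10},\ \frac x{10}+\frac1{10}\Bigr\}\cup\Bigl\{\frac x{10}+\frac{x^j}{10^j}:j\ge2\Bigr\}.
\end{align*}
Then $X_{\Phi_1}$ is infinite and $\dimH X_{\Phi_1}\le\log4/\log10$, whereas $\dimH X_{\Phi_2}=1$.
\end{proposition}

\begin{proof}
In each family, the maps are injective and have no common fixed point. Every point of $X_{\Phi_1}$ is the sum of a series whose $n$th term is zero or equals $10^{-e}$ for an integer $e\ge n$. Fix $m\ge1$. At most $m$ terms have $e\le m$, and their exponents form a multiset in $\{1,\ldots,m\}$. There are at most $\binom{2m}m\le4^m$ such multisets. The remaining terms have sum at most
\[
m10^{-m-1}+\sum_{n>m}10^{-n}\le m10^{-m}.
\]
Thus, $X_{\Phi_1}$ is covered by $4^m$ intervals of length $m10^{-m}$, which gives the upper bound.

For $|z|<2$ and $j\ge2$, the derivative of $z^j/10^j$ has modulus at most $1/25$. Hence, $\Phi_2$ is regular with $R=1$. Since $\|x^j\|_r/\|x^j\|_0=(1+r)^j$, condition \eqref{eq:unbounded} holds with $\varphi(x)=x/10$. Theorem~\ref{thm:growth} gives $\dimH X_{\Phi_2}=1$.
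\end{proof}

In particular, $\Phi_1$ gives a negative answer to \cite[Problem 1]{Hochman}, which asks whether an infinite compact family of similarities suffices. We now use it to show that the failure for smooth maps is not only a matter of changing the maps in the gaps of the attractor.

\begin{proposition}\label{prop:smooth}
There is a family of $C^\infty$ contractions of $I$ with positive derivatives, compact in $C^\infty(I)$, whose attractor $X$ is infinite and has dimension less than one, and whose members have uncountably many distinct restrictions to $X$.
\end{proposition}

\begin{proof}
Let $X=X_{\Phi_1}$. This set is compact and nowhere dense, and it accumulates at $0$. We can therefore choose pairwise disjoint open intervals $J_1,J_2,\ldots$ in $I$, each of which meets $X$ and has its endpoints outside $X$. Choose $\chi_j\in C_c^\infty(J_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $X\cap J_j$. Take integers $n_j\ge1$ such that $10^{-n_j}\|\chi_j\|_{C^j}\le10^{-j-1}$, and set
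\[
\varphi_\omega(x)=\frac x{10}+\sum_{j\ge1}\omega_j10^{-n_j}\chi_j(x),
\qquad\omega\in\{0,1\}^{\mathbb N}.
\]
These maps, together with $\Phi_1$, form a compact family in $C^\infty(I)$, with derivatives in $[0.09,0.11]$. At each point of $X$, the map $\varphi_\omega$ agrees with some member of $\Phi_1$. Hence, $\varphi_\omega(X)\subset X$, and the attractor of the enlarged family is still $X$. The restriction of $\varphi_\omega$ to $X\cap J_j$ determines $\omega_j$, so the restrictions to $X$ are distinct.
\end{proof}

\begin{example}\label{ex:fixed}
Let $T\subset[1,2]$ be an uncountable compact set of upper box dimension zero, and let
\[
E=\{0\}\cup\{e^{-(t_1+\cdots+t_n)}:n\ge1,\ t_1,\ldots,t_n\in T\}.
\]
The $n$-fold sumset of $T$ is a compact subset of $[n,2n]$ of box dimension zero. Thus, $E$ is compact and $\dimH E=0$. The uncountably many contractions $x\mapsto e^{-t}x$, $t\in T$, map $E$ into itself. Hence, the common fixed point alternative in Corollary~\ref{cor:closed} does occur.
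\end{example}

\end{document}
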